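\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathcal D}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\bf\Large A Uniform Elliptic Representation}
\smallskip
\centerline{\bf\Large of the Painlev\'e 6 Transcendents}
\bigskip
\noindent AMS CLASSIFICATION: 34M55
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

This paper concerns the solutions of
\begin{align*}
\frac{d^2y}{dx^2}={}&\frac12\Big[\frac1y+\frac1{y-1}+\frac1{y-x}\Big]\Big(\frac{dy}{dx}\Big)^2-\Big[\frac1x+\frac1{x-1}+\frac1{y-x}\Big]\frac{dy}{dx}\\
&+\frac{y(y-1)(y-x)}{x^2(x-1)^2}\Big[\alpha+\beta\frac{x}{y^2}+\gamma\frac{x-1}{(y-1)^2}+\delta\frac{x(x-1)}{(y-x)^2}\Big]\qquad\text{(PVI)}
\end{align*}
when $x$ may turn around a critical point an unlimited number of times. The parameters
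\[
\alpha=\tfrac12(\theta_\infty-1)^2,\quad \beta=-\tfrac12\theta_0^2,\quad \gamma=\tfrac12\theta_1^2,\quad \delta=\tfrac12(1-\theta_x^2)
\]
are arbitrary complex numbers.

Let $\wp(z)$ be the Weierstrass function with half-periods $1$ and $\tau$, where $\tau$ lies in the upper half-plane $\HH$. Put
\[
q=e^{i\pi\tau},\qquad \Pi(z,\tau)=\frac{\wp(z)-\wp(\tau)}{\wp(1)-\wp(\tau)},\qquad x=\Pi(1+\tau,\tau)=16q+O(q^2).
\]
The map $\tau\mapsto x$ is the universal covering of $\C\setminus\{0,1\}$, so every transcendent is a meromorphic function on $\HH$. By the theorem of R.~Fuchs \cite{Fu}, in the form given by Manin \cite{Ma}, $y=\Pi(z(\tau),\tau)$ solves PVI if and only if
\begin{equation}\label{E}
z''=-\frac2{\pi^2}\big[a^2\wp'(z)+b^2\wp'(z+1)+c^2\wp'(z+\tau)+d^2\wp'(z+1+\tau)\big]
\end{equation}
with $(a,b,c,d)=(\theta_\infty-1,\theta_1,\theta_0,\theta_x)$. When all four numbers vanish we get the \emph{Picard solutions} $\Pi(\nu_1+\nu_2\tau,\tau)$, studied in \cite{Mz}.

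The main theorem of Guzzetti \cite[Theorem 1]{G1} perturbs these solutions. For $\Im\nu_2\ne0$ it gives a transcendent with $z=\nu_1+\nu_2\tau+v/\omega_1$, where $\omega_1=\frac\pi2F(\frac12,\frac12,1;x)$. The correction $v$ is a convergent series in a domain
\begin{equation}\label{old}
|x|<r,\qquad \big|e^{i\pi\nu_1}(x/16)^{\nu_2}\big|<r,\qquad \big|e^{-i\pi\nu_1}(x/16)^{1-\nu_2}\big|<r,
\end{equation}
and it is bounded by a constant times the sum of these three quantities. To follow the solution as $\arg x$ varies, one shifts $\nu_2$ by $2N$. The radii $r_N$ given by the proof tend to zero as $|N|\to\infty$, and the domains are separated by gaps where poles may lie. Thus no punctured disc is covered for all values of $\arg x$.

Later work has dealt with the gaps. Guzzetti \cite{G2} located poles in sectors of bounded width; the results in this direction are surveyed in \cite{G3}. Shimomura \cite{Sh} obtained convergent series, discussed their continuation around the critical point, and proved that poles are distributed along spirals. As far as we know, none of these expansions has been shown to have a radius independent of the number of turns. For generic monodromy, Gavrylenko and Lisovyy \cite{GL} expressed the tau function exactly, as a Fredholm determinant and as the series conjectured in \cite{GIL}. Their theorems do not give asymptotics for large $\arg x$ or for large monodromy. Poles on the whole covering were described by Brezhnev \cite{Br} for the explicitly solvable Picard--Hitchin case. Joshi and Liu \cite{JL} noted that behaviors governed by elliptic functions, familiar for the first five Painlev\'e equations, had not been identified for the sixth.

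We strengthen the non-real case of Guzzetti's theorem, under the same hypotheses. We expand $\cos\pi z$ in powers of $q$, instead of $z$ in powers of $x$. The gaps then disappear, and the radii \emph{tend to $1$} instead of $0$. It follows that the transcendent is represented on the full covering of a punctured disc. Apart from explicit exceptions, it tends to two Picard solutions as $\arg x\to\pm\infty$, and its poles can be located and counted. We also prove that every transcendent with large monodromy is close to a Picard solution.

The nome $q$ was used for conformal blocks of large intermediate dimension by Zamolodchikov \cite{Za}. Together with \cite{GIL}, his asymptotic formula makes a Picard limit plausible. Our proofs do not use conformal blocks.

\subsection{Our results}

All constants may depend on $\alpha,\beta,\gamma,\delta$. We write $f\asymp g$ when $f/g$ lies between two positive constants. Poles are counted with multiplicity.

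\subsubsection{Local Representation}

For $p\in\C\setminus\mathbb R$ let
\[
m=\frac{b^2-a^2}{p^2},\qquad K(p;a,b)=\Big(1-\frac{(a+b)^2}{p^2}\Big)\Big(1-\frac{(a-b)^2}{p^2}\Big).
\]
Given $(A,B)\ne(0,0)$ with $AB=K(p;a,b)$, put
\[
\xi_+=Ae^{i\pi p\tau},\qquad \xi_-=Be^{-i\pi p\tau},\qquad M=\max(1,|\xi_+|,|\xi_-|),
\]
and consider the series
\begin{equation}\label{series}
\zeta=m+\frac{\xi_++\xi_-}2+\sum_{n\ge1}q^n\Big[h_{n0}+\sum_{k=1}^{n+1}\big(h_{nk}\xi_+^k+h_{n,-k}\xi_-^k\big)\Big].
\end{equation}

\noindent{\bf Theorem 1:} {\it Let $a,b,c,d\in\C$ and $0<\kappa\le1$. There are coefficients $h_{nk}$, rational in $p$ and polynomial in $a,b,c,d$, and a constant $C_0>0$, such that the following holds for $|\Im p|\ge\kappa$.

{\bf I)} The series (\ref{series}) converges in the convex domain
\[
\D=\{\tau\in\HH:\ |q|M<r(p)\},\qquad r(p)=\exp\big(-C_0|p|^{-1/6}\big),
\]
and $z=\pi^{-1}\arccos\zeta$ solves (\ref{E}).

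{\bf II)} For every $r<1$ we have $\sum_{n,k}|h_{nk}|r^n=O(|p|^{-2})$ as $|p|\to\infty$.}

\medskip
The terms of order $q^0$ in (\ref{series}) are the known oscillatory behavior of \cite{Ji,G3}. The new points are the size of $r(p)$ and the estimate II).

We now fix $\nu_1,\nu_2$ with $\Im\nu_2\neq0$ and assemble these series into one transcendent. For $N\in\Z$, the function $z-N\tau$ solves (\ref{E}) with
\begin{equation}\label{par}
(a,b,c,d)=\begin{cases}(\theta_\infty-1,\theta_1,\theta_0,\theta_x),&N\text{ even},\\ (\theta_0,\theta_x,\theta_\infty-1,\theta_1),&N\text{ odd}.\end{cases}
\end{equation}
With these parameters let $p_N=\nu_2-N$ and $K_N=K(p_N;a,b)$. Define $A_N,B_N$ by
\begin{equation}\label{rec}
A_1=e^{i\pi\nu_1},\qquad B_0=e^{-i\pi\nu_1},\qquad A_NB_N=K_N,\qquad B_NA_{N+1}=1 .
\end{equation}
Going up, the recursion stops at the first $N\ge1$ with $K_N=0$, where $B_N=0$. Going down, it stops at the first $N\le0$ with $K_N=0$, where $A_N=0$. Let $J\ni0,1$ be the interval of integers so obtained. We have $J=\Z$ exactly when $\Delta(-2\cos\pi\nu_2)\ne0$, where
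\[
\Delta(t)=\prod_\pm\big(t-2\cos\pi(\theta_0\pm\theta_x)\big)\big(t-2\cos\pi(\theta_1\pm\theta_\infty)\big).
\]
For $N\in J$, write $\zeta_N,\xi^N_\pm,M_N,\D_N$ for the objects of Theorem 1 with the data (\ref{par}), $p_N,A_N,B_N$. Finally let
\[
\Pi_N(\zeta,\tau)=\Pi(N\tau+\pi^{-1}\arccos\zeta,\tau).
\]
Since $\wp$ is even and periodic, $\Pi_N$ is a holomorphic map $\C\times\HH\to\mathbb P^1$ that depends only on the parity of $N$.

\medskip
\noindent{\bf Theorem 2:} {\it Let $|\Im\nu_2|\ge\kappa$, and let $y(\tau;\nu_1,\nu_2)$ be the transcendent defined by Guzzetti's theorem in (\ref{old}). Then
\[
y(\tau;\nu_1,\nu_2)=\Pi_N(\zeta_N(\tau),\tau)\quad\text{in }\D_N,\qquad\text{for every }N\in J .
\]

{\bf I)} The domains $\D_N$ cover the half-plane
\[
\Im\tau>\frac{2C_0}{\pi}\,|\Im\nu_2|^{-1/6},
\]
where $C_0$ is the larger of the constants for the two cases of (\ref{par}). In particular they cover the universal covering of a punctured disc $0<|x|<\epsilon$, with $\epsilon$ independent of $\nu_1$ and $\Re\nu_2$.

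{\bf II)} If $J=\Z$, they cover the region $\Im\tau>C(1+|\Re\tau|)^{-1/5}$ for some $C=C(\nu_1,\nu_2)$.}

\medskip
Thus, for $J=\Z$ and any $\epsilon>0$, only a bounded part of the half-plane $\Im\tau\ge\epsilon$ is left out. For $\beta=\gamma=1-2\delta=0$, a product formula corresponding to (\ref{rec}) was derived from the monodromy in \cite[\S8.2]{G1}.

The improvement can also be stated for the correction term of \cite{G1}.

\medskip
\noindent{\bf Corollary 1:} {\it Let $r<1$, and let $N\in J$ with $|p_N|$ large. Put $X=1/\xi_-^N$, $Y=q/X$ and $e^{i\pi\nu_1^{(N)}}=1/B_N$. For $|X|,|Y|<r$ the transcendent is given by
\[
z=\nu_1^{(N)}+\nu_2\tau+v_N(X,Y).
\]
Here $v_N$ is holomorphic in the whole bidisc $|X|,|Y|<r$, vanishes at the origin, and is $O(|p_N|^{-2})$.}

\subsubsection{Critical Behavior and Poles}

Let
\[
H(p;a,b)=\prod_{j\ge0}K(p+2j;a,b)=\frac{\Gamma(p/2)^4}{\prod_{\pm,\pm}\Gamma\big((p\pm a\pm b)/2\big)} .
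\]
When $J=\Z$ we define $\nu_1^\pm$ by $e^{i\pi\nu_1^\pm}=\lim_{N\to\pm\infty}A_N$. By (\ref{rec}),
\begin{align*}
e^{i\pi\nu_1^+}&=e^{i\pi\nu_1}\big/\big[H(1-\nu_2;\theta_0,\theta_x)\,H(2-\nu_2;\theta_\infty-1,\theta_1)\big],\\
e^{i\pi\nu_1^-}&=e^{i\pi\nu_1}\,H(\nu_2;\theta_\infty-1,\theta_1)\,H(1+\nu_2;\theta_0,\theta_x).
\end{align*}

\noindent{\bf Theorem 3:} {\it Let $Q\subset\HH$ be a closed disc, and let $\Lambda=|\Im\nu_1|+|\Im\nu_2|$. Consider either of two limits:

(a) $\nu_2$ is fixed, $J=\Z$ and $\Im\nu_1\to\pm\infty$. Put $\hat\nu_1=\nu_1^\pm$ and $\varepsilon=1/\Lambda$.

(b) $|\Im\nu_2|\to\infty$ and $\nu_1$ is arbitrary. Put $\hat\nu_1=\nu_1$ and $\varepsilon=1/|\Im\nu_2|$.

\noindent Let $y=y(\tau;\nu_1,\nu_2)$ and $\hat y=\Pi(\hat\nu_1+\nu_2\tau,\tau)$. Then:

{\bf I)} The spherical distance between $y$ and $\hat y$ is $O(\varepsilon)$ on all of $Q$.

{\bf II)} Each double pole of $\hat y$ in $Q$ has exactly two poles of $y$ within a distance $O(\varepsilon/\Lambda)$. Each pole of $y$ in $Q$ is this close to a pole of $\hat y$.

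{\bf III)} The number of poles of $y$ in $Q$ is
\[
\frac12\int_Q\frac{|\Im\nu_1+\tau\,\Im\nu_2|^2}{(\Im\tau)^3}\,dA(\tau)+O(\Lambda),
\]
where $dA$ is Euclidean area.}

\medskip
From (\ref{series}) we have $y(\tau+2k;\nu_1,\nu_2)=y(\tau;\nu_1+2k\nu_2,\nu_2)$. So case (a) describes a fixed transcendent after $k$ turns around $x=0$.

\medskip
\noindent{\bf Corollary 2:} {\it Let $J=\Z$. In any strip $\epsilon\le\Im\tau\le1/\epsilon$, the spherical distance between $y$ and the Picard solution $\Pi(\nu_1^\pm+\nu_2\tau,\tau)$ is $O(1/|\Re\tau|)$ as $\Im\nu_2\,\Re\tau\to\pm\infty$. The number of poles of $y$ in $Q+2k$ is
\[
2k^2(\Im\nu_2)^2\int_Q\frac{dA}{(\Im\tau)^3}+O(|k|).
\]}

The symmetries $(x,y)\mapsto(1-x,1-y)$ and $(x,y)\mapsto(1/x,y/x)$ carry all these statements to $x=1$ and $x=\infty$.

\subsubsection{Connection Problem}

Let $t_0={\rm tr}\,M_0M_x$, $t_1={\rm tr}\,M_1M_x$, $t_\infty={\rm tr}\,M_0M_1$ be the monodromy data of a transcendent. The loops are chosen as in \cite{G1}, for $x\in(0,1)$ and $\Re\tau=0$. Put $\|t\|=\max|t_j|$ and
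\[
l_j=2\cos\pi\theta_j,\qquad k_1=l_xl_1+l_0l_\infty,\qquad k_\infty=l_0l_1+l_xl_\infty .
\]

\noindent{\bf Theorem 4:} {\it Let $\alpha,\beta,\gamma,\delta$ be arbitrary.

{\bf I)} Suppose that a transcendent has $t_0=-2\cos\pi\nu_2\notin[-2,2]$ and $\Delta(t_0)\ne0$. Then it equals $y(\tau;\nu_1,\nu_2)$ for some $\nu_1$, unique modulo $2$, and
\begin{equation}\label{conn}
t_1=\frac{2k_1-t_0k_\infty}{4-t_0^2}-e^{i\pi\nu_1^-}-e^{-i\pi\nu_1^+}.
\end{equation}

{\bf II)} Let $Q\subset\HH$ be a closed disc. Every transcendent with $\|t\|$ sufficiently large is, on $Q$, within spherical distance $O(1/\log\|t\|)$ of a Picard solution. Its number of poles in $Q$ is $\asymp(\log\|t\|)^2$.}

\medskip
For generic parameters, I) is a form of the results of \cite{Ji,G1}. We prove it for all parameters because II) needs it. Formula (\ref{conn}) identifies the $\Gamma$-factors of Jimbo's formula as the phase shifts of the two Picard limits.

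\medskip
\noindent{\it Observation:} Theorems 1--3 leave out real $\nu_2$. For real non-integer $\nu_2$, the theorem of \cite{G1} already holds on the full covering of a punctured disc. Integer $\nu_2$ corresponds to $t_0=\pm2$, and we give no expansions in that case. Theorem 4 II) has no such restriction. We do not claim that the exponents $1/6$ and $1/5$ are optimal.

\section{The Elliptic Representation}

Let $T_k$ be the Chebyshev polynomials, and let $\zeta=\cos\pi z$. For $|\Im z|<\Im\tau$, up to terms independent of $z$,
\begin{align*}
\frac4{\pi^2}\wp(z)&=\frac1{\sin^2(\pi z/2)}-8\sum_{k\ge1}\frac{kq^{2k}}{1-q^{2k}}\cos k\pi z,\\
\frac4{\pi^2}\wp(z+\tau)&=-8\sum_{k\ge1}\frac{kq^{k}}{1-q^{2k}}\cos k\pi z .
\end{align*}
Hence (\ref{E}) reads $z''=-\frac12\partial_zW$, with
\begin{equation}\label{W}
W=\frac{2a^2}{1-\zeta}+\frac{2b^2}{1+\zeta}+R(\zeta,q),\qquad R=-8\sum_{n\ge1}q^n\sum_{k|n}k\,\gamma_{k,n/k}\,T_k(\zeta).
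\end{equation}
Here $\gamma_{kl}=a^2+(-1)^kb^2$ for even $l$, and $\gamma_{kl}=c^2+(-1)^kd^2$ for odd $l$. The coefficient of $q^n$ in $R$ has degree at most $n$ in $\zeta$. Also $R$ is a convergent power series in $(q,q\zeta)$ near the origin.

We put $D=(i\pi)^{-1}d/d\tau$ and introduce the energy $E$ as a second unknown. The resulting system has no singularity at $\zeta=\pm1$, which is the reason why the gaps disappear.

\medskip
\noindent{\bf Lemma 1:} {\it The system
\begin{equation}\label{sys}
D^2\zeta=\zeta(E-R)-\tfrac12(\zeta^2-1)R_\zeta+a^2-b^2,\qquad DE=qR_q
\end{equation}
has the first integral
\[
I=(D\zeta)^2-(\zeta^2-1)(E-R)-2a^2(1+\zeta)-2b^2(1-\zeta).
\]
If $I=0$ and $\zeta$ is not constant, then $z=\pi^{-1}\arccos\zeta$ solves (\ref{E}).}

\medskip
\noindent{\it Proof:} Since $DR=R_\zeta D\zeta+qR_q$, we have
\[
DI=2D\zeta\big[D^2\zeta-\zeta(E-R)+\tfrac12(\zeta^2-1)R_\zeta-a^2+b^2\big]-(\zeta^2-1)(DE-qR_q)=0 .
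\]
Next, $(D\zeta)^2=(\zeta^2-1)z'^2$, so $I=(\zeta^2-1)(z'^2+W-E)$. Differentiating $z'^2+W=E$ and using $E'=\partial_\tau W$ gives $z'(2z''+\partial_zW)=0$. \qed

\section{Proof of Theorem 1}

In this section, constants depend only on $\kappa$ and on a bound for $a,b,c,d$, unless a radius is fixed as well. We write $K=K(p;a,b)$.

\subsection{The formal solution}

The ring $\mathcal R=\C[\xi_+,\xi_-]/(\xi_+\xi_--K)$ has the basis $e_0=1$, $e_{\pm k}=\xi_\pm^k$ for $k\geq1$. On $\mathcal R[[q]]$ the derivation $D$ acts by $D(q^ne_k)=(n+kp)q^ne_k$. For $n\ge1$ and $k\in\Z$,
\begin{equation}\label{div}
|n+kp|\ge\kappa,\qquad |(n+kp)^2-p^2|\ge\kappa|p|.
\end{equation}
Indeed, the two factors $n+(k\pm1)p$ have modulus at least $\kappa$ and differ by $2p$. So $D$ and $D^2-p^2$ are invertible on series divisible by $q$.

Let $\zeta^0=m+\frac12(\xi_++\xi_-)$. Then $D^2\zeta^0=p^2\zeta^0+a^2-b^2$. We set $\zeta=\zeta^0+\eta$, with $\eta$ divisible by $q$, and $E=p^2+D^{-1}(qR_q)$. The system (\ref{sys}) becomes
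\begin{equation}\label{fix}
\begin{gathered}
\eta=(D^2-p^2)^{-1}G(\zeta^0+\eta),\\
G(\zeta)=\zeta\big(D^{-1}(qR_q)-R\big)-\tfrac12(\zeta^2-1)R_\zeta .
\end{gathered}
\end{equation}
The coefficient of $q^n$ on the right involves only coefficients of $\eta$ of lower order. Hence there is a unique formal solution $\eta=\sum h_{nk}q^ne_k$. Its coefficients are rational in $p$ and polynomial in $a,b,c,d$. By uniqueness,
\begin{equation}\label{sym}
h_{n,-k}(p)=h_{nk}(-p).
\end{equation}

Let $\mathcal F_j$ be the space of series supported in $|k|\le n+j$. Then $\mathcal F_i\mathcal F_j\subset\mathcal F_{i+j}$. If $\zeta\in\mathcal F_1$, then $R,qR_q\in\mathcal F_0$ and $R_\zeta\in\mathcal F_{-1}$, so $G(\zeta)\in\mathcal F_1$. By iteration, $\eta\in\mathcal F_1$ and $E\in\mathcal F_0$. This is the form (\ref{series}).

The kernel of $D$ consists of the constants. Therefore $I$ equals its value at $q=0$. Using $(D\zeta^0)^2=p^2[(\zeta^0-m)^2-K]$, we find
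\[
I=p^2(m^2-K+1)-2(a^2+b^2)=0 .
\]

\subsection{Convergence}

We substitute $\xi_+=U$, $\xi_-=K/U$. This commutes with $D$, if $DU=pU$. For $k\ge0$, the coefficient of $q^nU^k$ in $\eta$ is then $h_{nk}$. By (\ref{sym}), it is enough to estimate $\eta$ after this substitution, for both $p$ and $-p$.

We work in the Banach algebra of series $f=\sum_{n\ge0,\,k\in\Z}f_{nk}q^nU^k$ with the norm $\|f\|_r=\sum|f_{nk}|r^n$. Let $\chi=\frac12(U+U^{-1})$. Then $\|\zeta^0-\chi\|_r\le C|p|^{-2}$.

\medskip
\noindent{\bf Lemma 2:} {\it If $s>0$ and $\|\zeta-\chi\|_r\le\cosh s-1$, then $\|T_k^{(j)}(\zeta)\|_r\le k^{2j}e^{ks}$ for $k\ge1$, $j\ge0$.}

\medskip
\noindent{\it Proof:} The polynomial $T_k'$ is a combination of $T_0,\dots,T_{k-1}$ with non-negative coefficients, whose sum is $T_k'(1)=k^2$. By induction, $T_k^{(j)}$ is a combination of $T_0,\dots,T_k$ with non-negative coefficients of sum at most $k^{2j}$. Since $T_l(\chi)=\frac12(U^l+U^{-l})$, it follows that $\|T_k^{(j)}(\chi)\|_r=T_k^{(j)}(1)$. Taylor's formula at $\chi$ now gives
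\[
\|T_k^{(j)}(\zeta)\|_r\le T_k^{(j)}(1+\|\zeta-\chi\|_r)\le T_k^{(j)}(\cosh s)\le k^{2j}\cosh ks .
\]
\qed

Assume $re^s<1$ and put $S_j=\sum_{n\ge1}n^j(re^s)^n$. We have $\sum_{k|n}k\le n^2$, and $\sum_{k|n}k^j\le2n^j$ for $j\ge2$. On the ball of Lemma 2, formula (\ref{W}) therefore gives
\[
\|R\|_r+\|qR_q\|_r+\|R_\zeta\|_r\le CS_3,\qquad \|qR_{q\zeta}\|_r+\|R_{\zeta\zeta}\|_r\le CS_5 .
\]
On this ball $\|\zeta\|_r\le\cosh s$. By (\ref{div}), the right side of (\ref{fix}) has norm at most $CS_3\cosh^2s/|p|$ and Lipschitz constant at most $CS_5\cosh^2s/|p|$. So it is a contraction of the set of $\eta$ divisible by $q$ with $\|\eta\|_r\le\frac12(\cosh s-1)$, provided that
\begin{equation}\label{cond}
\frac{C}{|p|^2}+\frac{CS_3\cosh^2s}{|p|}\le\frac{\cosh s-1}2,\qquad \frac{CS_5\cosh^2s}{|p|}\le\frac12 .
\end{equation}
By uniqueness of the recursion, the fixed point is the formal solution.

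Take $s\le1$ and $r=e^{-2s}$. Then $S_3\le Cs^{-4}$, $S_5\le Cs^{-6}$ and $\cosh s-1\ge s^2/2$. Hence (\ref{cond}) holds whenever $s^6|p|\ge C_1$, for a suitable constant $C_1$. For $|p|\ge C_1$ we choose $s=(C_1/|p|)^{1/6}$. For $\kappa\le|p|\le C_1$ we satisfy (\ref{cond}) by choosing first $s$ large and then $r$ small, both independent of $p$. Thus, if $C_0$ is large enough, $\sum|h_{nk}|r(p)^n$ is bounded. The series of $E$ converges for the same reason.

For $|k|\le n+1$ we have
\begin{equation}\label{mon}
|q^ne_k|\le M\,(|q|M)^n .
\end{equation}
So (\ref{series}) converges in $\D$. The convergence is locally uniform in all the data, and $\zeta$ depends holomorphically on them.

The functions $q\zeta$ and $E$ are convergent power series in $q,q\xi_+,q\xi_-$. Hence the formal identities (\ref{sys}) and $I=0$ hold between functions wherever $|q|M$ is small. This is a non-empty open part of $\D$: it contains the end of any ray $\tau=\ell\lambda$, $\ell\to+\infty$, with $\Im\lambda=1$ and $|\Im(p\lambda)|<1$. On one of the two rays with $\Im(p\lambda)=\pm\frac12$ the function $\zeta$ is unbounded, so it is not constant. Lemma 1 and analytic continuation prove I).

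\subsection{The estimate for large $p$}

Fix $r<r_1=e^{-2s}<1$ with $s\le1$, and let $|p|\to\infty$. The contraction above gives
\[
\|\zeta-\chi\|_{r_1}=O(1/|p|),\qquad \|qR_q\|_{r_1}+\|G(\zeta)\|_{r_1}=O(1).
\]
In a series bounded in $\|\cdot\|_{r_1}$, the terms with $n\ge|p|/2$ have $\|\cdot\|_r$-norm $O((r/r_1)^{|p|/2})$. By (\ref{div}), they remain exponentially small after inverting $D$ or $D^2-p^2$. For the other terms we use
\begin{equation}\label{big}
|n+jp|\ge|p|/2\qquad (n<|p|/2,\ j\ne0).
\end{equation}

The series $qR_q(\chi,q)$ has no terms in $U^0$, because only $T_k$ with $k\ge1$ occur in (\ref{W}). So the $U^0$-part of $qR_q(\zeta,q)$ is $O(1/|p|)$. Applying (\ref{big}) to the remaining part, we get $\|D^{-1}(qR_q)\|_r=O(1/|p|)$. Consequently, in $\|\cdot\|_r$,
\[
G(\zeta)=-\chi R(\chi,q)-\tfrac12(\chi^2-1)R_\zeta(\chi,q)+O(1/|p|).
\]
We now use the identity
\[
\chi T_k+\tfrac12(\chi^2-1)T_k'=\frac{2+k}4\,T_{k+1}+\frac{2-k}4\,T_{k-1},\qquad k\ge1 .
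\]
Its right side never contains $T_1$. Hence the $U^{\pm1}$-parts of $G(\zeta)$ are $O(1/|p|)$, and by (\ref{div}) they contribute $O(|p|^{-2})$ to $\eta$. For $k\ne\pm1$ and $n<|p|/2$, the divisor $(n+kp)^2-p^2$ has modulus at least $|p|^2/4$ by (\ref{big}). Thus $\|\eta\|_r=O(|p|^{-2})$, which proves II). \qed

\section{Proof of Theorem 2}

\noindent{\bf Lemma 3:} {\it Let $\nu\in\C$, $\Im\lambda=1$ and $\Im(p\lambda)=\frac12$. Equation (\ref{E}) has at most one solution such that $z-\nu-p\tau\to0$ along the ray $\tau=\ell\lambda$, $\ell\to+\infty$.}

\medskip
\noindent{\it Proof:} By (\ref{W}), the right side of (\ref{E}) is a convergent power series, without constant term, in $e^{i\pi z}$ and $qe^{-i\pi z}$. Both are $O(e^{-\pi\ell/2})$ when $|z-\nu-p\tau|\le1$. So the difference $f(\ell)$ of two such solutions satisfies $|f''|\le Ce^{-\pi\ell/2}|f|$ and $f\to0$. Then $f'$ has a limit, which must be $0$. Integrating twice from infinity gives
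\[
\sup_{\ell\ge\ell_0}|f|\le C'e^{-\pi\ell_0/2}\sup_{\ell\ge\ell_0}|f| .
\]
Hence $f=0$ for large $\ell$. \qed

By Theorem 1, each $\Pi_N(\zeta_N,\tau)$ solves PVI in $\D_N$, and so it extends to a transcendent on $\HH$. We first show that these transcendents coincide.

Let $N,N+1\in J$. By (\ref{rec}),
\begin{equation}\label{prod}
q\,\xi_-^N\,\xi_+^{N+1}=1 .
\end{equation}
Take the ray of Lemma 3 with $p=p_N$. On it $|\xi_-^N|\asymp|\xi_+^{N+1}|\asymp e^{\pi\ell/2}$, while $\xi_+^N$ and $\xi_-^{N+1}$ tend to $0$. The end of the ray lies in $\D_N\cap\D_{N+1}$, and (\ref{mon}) gives
\[
2\zeta_N=\xi_-^N(1+o(1)),\qquad 2\zeta_{N+1}=\xi_+^{N+1}(1+o(1)).
\]
We can therefore choose $z_j=\pi^{-1}\arccos\zeta_j$ so that
\[
e^{-i\pi z_N}=\xi_-^N(1+o(1)),\qquad e^{i\pi z_{N+1}}=\xi_+^{N+1}(1+o(1)).
\]
The functions $z_N$ and $z_{N+1}+\tau$ solve the same equation (\ref{E}). By (\ref{prod}), after adding even integers, both equal $\nu_1^{(N)}+p_N\tau+o(1)$, where $e^{i\pi\nu_1^{(N)}}=1/B_N$. Lemma 3 shows that they are equal, and the two transcendents coincide.

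For $N=0$ the common asymptotic form is $\nu_1+\nu_2\tau+o(1)$. The three quantities in (\ref{old}) tend to $0$ on this ray, so Guzzetti's solution has the same form. Lemma 3 identifies it with ours.

We turn to the covering. Since $K_N=1+O(N^{-2})$, the non-zero numbers among $|A_N|,|B_N|$ lie between two positive constants. Fix $\tau\in\HH$, and consider the indices $N\in J$ such that
\[
|\xi_-^N|=|B_Nq^Ne^{-i\pi\nu_2\tau}|\le|q|^{-1/2}.
\]
Such indices exist, because either $\xi_-^N\to0$ as $N\to+\infty$, or $B_{\max J}=0$. They are bounded below, because either $|\xi_-^N|\to\infty$ as $N\to-\infty$, or $J$ has a minimum.

Let $N$ be the smallest one. If $N=\min J$, then $\xi_+^N=0$. Otherwise $|\xi_-^{N-1}|>|q|^{-1/2}$, and (\ref{prod}) gives $|\xi_+^N|<|q|^{-1/2}$. In both cases
\begin{equation}\label{half}
M_N\le|q|^{-1/2}.
\end{equation}
Hence $\tau\in\D_N$ unless $|q|^{1/2}\ge r(p_N)$, that is, unless
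\begin{equation}\label{out}
\Im\tau\le\frac{2C_0}\pi|p_N|^{-1/6}.
\end{equation}
Since $|p_N|\ge|\Im\nu_2|$, this proves I).

If $J=\Z$, then (\ref{half}) implies
\[
|\Re p_N\,\Im\tau+\Im\nu_2\,\Re\tau|=|\Im(p_N\tau)|\le\tfrac12\Im\tau+C .
\]
At a point that is not covered, (\ref{out}) holds, and $\Im\tau$ is bounded. Therefore
\[
1+|\Re\tau|\le C(1+|p_N|\Im\tau)\le C'(\Im\tau)^{-5}.
\]
This proves II). \qed

\noindent{\it Proof of Corollary 1:} We have $q=XY$ and $\xi_+^N=K_NX$. So
\[
Xq^n(\xi_-^N)^k=X^{n+1-k}Y^n,\qquad Xq^n(\xi_+^N)^k=(K_NX)^kX^{n+1}Y^n .
\]
For large $|p_N|$ we have $|K_NX|<1$ in the bidisc. By Theorem 1 II), $f=X\zeta_N$ is holomorphic there, with $f(0,0)=\frac12$ and
\[
f=\tfrac12(1+X^2)+O(|p_N|^{-2}).
\]
Then $f^2-X^2=\frac14(1-X^2)^2+O(|p_N|^{-2})$ has no zeros. Hence $g=f+\sqrt{f^2-X^2}=1+O(|p_N|^{-2})$ is holomorphic, and $g(0,0)=1$. Since $g/X+X/g=2\zeta_N$, we can take $v_N=\frac i\pi\log g$. \qed

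\section{Proof of Theorem 3}

Let $Q'\subset\HH$ be a closed disc containing $Q$ in its interior. Put $\phi=\hat\nu_1+\nu_2\tau$, $\mu_1=\Im\hat\nu_1$ and $\mu_2=\Im\nu_2$. Note that $\mu_1=\Im\nu_1+O(1)$. Write $\phi=u_1+u_2\tau$ with $u_1,u_2$ real. Then
\begin{equation}\label{betti}
u_2=\Re\nu_2+\frac{\mu_1+\mu_2\Re\tau}{\Im\tau},\qquad \nu_2-u_2=-\frac{\mu_1+\mu_2\bar\tau}{\Im\tau}.
\end{equation}

Let $\tau\in Q'$, and let $N$ be any integer with $|N-u_2(\tau)|\le\frac34$. By (\ref{betti}), $|p_N|\asymp\Lambda$. We claim that
\[
A_N=e^{i\pi(\hat\nu_1+\delta_N)},\qquad \delta_N=O(\varepsilon).
\]
In case (a) we have $\pm N\asymp\Lambda$, and the claim follows from $K_j=1+O(j^{-2})$. In case (b) we have $J=\Z$, and it follows from
\[
\sum_{j\in\Z}|K_j-1|\le C\sum_{j\in\Z}|\nu_2-j|^{-2}=O(1/|\mu_2|).
\]

It follows that $M_N\le|q|^{-3/4}(1+O(\varepsilon))$. So $M_N$ is bounded, and $|q|M_N\le r$ for a fixed $r<1$. Also $m$ and $K_N-1$ are $O(\Lambda^{-2})$. Theorem 1 and (\ref{mon}) now give $\tau\in\D_N$ and
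\begin{equation}\label{key}
\zeta_N=\cos\pi(\phi-N\tau+\delta_N)+O(\Lambda^{-2}).
\end{equation}
We have $y=\Pi_N(\zeta_N,\tau)$ and $\hat y=\Pi_N(\cos\pi(\phi-N\tau),\tau)$. The maps $\Pi_0$ and $\Pi_1$ are Lipschitz on compact sets for the spherical metric. Since $\varepsilon\ge1/\Lambda$, this proves I).

By (\ref{key}), $|\Im(\pi^{-1}\arccos\zeta_N)|<\Im\tau$. Therefore $\tau$ is a pole of $y$ if and only if $N$ is even and $\zeta_N(\tau)=1$. Its order is the order of the zero of $\zeta_N-1$. For a large constant $L$, (\ref{key}) shows that these zeros lie in the discs
\begin{equation}\label{disc}
|\hat\nu_1+\delta_N+p_N\tau-2j|<L/\Lambda,\qquad j\in\Z .
\end{equation}
On the boundary of such a disc, $|\cos\pi(\phi-N\tau+\delta_N)-1|\ge L^2/\Lambda^2$, which exceeds the error in (\ref{key}). On the closed disc $(u_1,u_2)=(2j,N)+O(\varepsilon)$. So (\ref{key}) holds throughout, and different pairs $(j,N)$ give disjoint discs. By Rouch\'e's theorem, each disc contained in $Q'$ has exactly two zeros.

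The disc (\ref{disc}) lies within $O(\varepsilon/\Lambda)$ of the point $(2j-\hat\nu_1)/p_N$. For even $N$, these points are the double poles of $\hat y$. They are the points where $(u_1,u_2)\in(2\Z)^2$. This proves II).

The map $\tau\mapsto(u_1,u_2)$ is injective, because $\tau=(u_1-\hat\nu_1)/(\nu_2-u_2)$. From $(\nu_2-u_2)d\tau=du_1+\tau\,du_2$ we see that its derivative is $O(\Lambda)$ on $Q'$. Its Jacobian is
\[
\frac{|\nu_2-u_2|^2}{\Im\tau}=\frac{|\mu_1+\mu_2\tau|^2}{(\Im\tau)^3}.
\]
The image of $Q$ is thus bounded by a Jordan curve of length $O(\Lambda)$. The number of points of $(2\Z)^2$ inside it is one quarter of its area plus $O(\Lambda)$. Only $O(\Lambda)$ such points lie within distance $1$ of the curve. Each point accounts for two poles of $y$. Replacing $\mu_1$ by $\Im\nu_1$ changes the integral by $O(\Lambda)$, and III) follows. \qed

\section{Connection Problem: Proof of Theorem 4}

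We use three published facts.

(F1) The monodromy data lie on the cubic surface $S$ defined by
\[
t_0t_1t_\infty+t_0^2+t_1^2+t_\infty^2-k_0t_0-k_1t_1-k_\infty t_\infty+k=0,
\]
where $k_0=l_0l_x+l_1l_\infty$ and $k=l_0l_xl_1l_\infty+\sum l_j^2-4$. For all parameters, the map from Okamoto's space of initial conditions onto $S$ is holomorphic, and it is bijective over the smooth points of $S$. It depends holomorphically on the parameters \cite{IIS}.

(F2) For generic parameters and generic $\nu_1,\nu_2$ with $0<\Re\nu_2<1$, the transcendent $y(\tau;\nu_1,\nu_2)$ has $t_0=-2\cos\pi\nu_2$ (\cite{Ji} and \cite[\S8.3]{G1}).

(F3) The symmetry $(x,y)\mapsto(1-x,1-y)$ exchanges $\theta_0$ with $\theta_1$, and $t_0$ with $t_1$ \cite[Appendix]{G1}.

On $\HH$ this symmetry is $\tau\mapsto-1/\tau$. It preserves the family of Picard solutions, because
\begin{equation}\label{mod}
1-\Pi(z,\tau)=\Pi(z/\tau,-1/\tau).
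\end{equation}

\subsection{Completeness}

The series $\zeta_0$ depends holomorphically on $w=e^{i\pi\nu_1}\in\C^*$, on $\nu_2$ and on the $\theta_j$. By (F1), so do the monodromy data. Hence the identity in (F2) holds for all parameters and all non-real $\nu_2$.

Fix $t_0$ as in I). Let $(t_1^*,t_\infty^*)$ be the center of the conic cut on $S$ by this value of $t_0$. Then $t_1^*=(2k_1-t_0k_\infty)/(4-t_0^2)$. In the variables $s_j=t_j-t_j^*$, completing the square gives
\[
s_1^2+t_0s_1s_\infty+s_\infty^2=\frac{\Delta(t_0)}{4-t_0^2}\neq0 .
\]
The left side is a product of two independent linear forms, and neither is proportional to $s_1$. So the conic consists of smooth points of $S$. Either linear form identifies it with $\C^*$.

The monodromy of $y(\tau;\nu_1,\nu_2)$ defines a holomorphic map from $w\in\C^*$ to this conic. On the ray used for $N=0$ in Section 4, the Fourier expansion gives $y\sim-4we^{i\pi\nu_2\tau}$. So different values of $w$ give different transcendents, and by (F1) the map is injective.

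An injective holomorphic map $\C^*\to\C^*$ has the form $w\mapsto{\rm const}\cdot w^{\pm1}$, and is therefore onto. This device is due, in the context of PVI, to Iwasaki \cite{Iw}. By (F1), every transcendent with the given $t_0$ is one of ours. We also obtain
\begin{equation}\label{laurent}
t_1=t_1^*+c_1w+c_2w^{-1},\qquad c_1c_2\ne0,
\end{equation}
where $c_1,c_2$ do not depend on $w$.

\subsection{The connection formula}

Keep $\nu_2$ fixed and put $\phi=\nu_1^-+\nu_2\tau$. Let $\Im\nu_1\to-\infty$ along a sequence such that $\Im\phi(i)\in\frac12+\Z$. By Theorem 3(a), $y$ is $o(1)$-close to $\Pi(\phi,\tau)$ on the disc $|\tau-i|\le\frac12$.

By (\ref{laurent}), $t_1\to\infty$. So we may apply Section 6.1 and Theorem 3(b) to the transcendent $1-y$ in the variable $-1/\tau$. By (F3) and (\ref{mod}), $y$ is also $o(1)$-close on the same disc to $\Pi(\tilde\phi,\tau)$, where
\[
\tilde\phi=\tilde\nu_1\tau-\tilde\nu_2,\qquad t_1=-2\cos\pi\tilde\nu_2 .
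\]

The equation $\Im\phi(\tau)=\Im\phi(i)\,\Im\tau$ defines a diameter of the disc. On it, $2\phi$ is at distance at least $\frac12$ from the lattice $2\Z+2\tau\Z$. Two points have the same image under $\Pi(\cdot,\tau)$ only if they agree modulo this lattice, up to sign. By compactness, uniformly on the diameter,
\[
\tilde\phi=\pm\phi+2j+2j'\tau+o(1),\qquad j,j'\in\Z .
\]
Once the error is small, the sign and the integers are unique at each point. They are therefore constant along the diameter.

Both sides are affine in $\tau$, and the diameter has length $1$. Comparing constant terms gives $-\tilde\nu_2=\pm\nu_1^-+2j+o(1)$, so that
\[
t_1=-e^{i\pi\nu_1^-}(1+o(1)).
\]
Since $e^{i\pi\nu_1^-}/w$ is independent of $w$, we conclude that $c_1w=-e^{i\pi\nu_1^-}$. The limit $\Im\nu_1\to+\infty$ gives $c_2w^{-1}=-e^{-i\pi\nu_1^+}$ in the same way. This proves (\ref{conn}), and with it I).

\subsection{Large monodromy}

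By (F3) and (\ref{mod}) we may assume $|t_0|\ge|t_1|$, replacing $Q$ by its image under $\tau\mapsto-1/\tau$ if necessary. The equation of $S$ is monic and quadratic in $t_\infty$, so $|t_\infty|\le C(1+|t_0|^2)$. Thus $\log|t_0|\asymp\log\|t\|$ when $\|t\|$ is large. Part I) then applies, with
\[
|\Im\nu_2|=\pi^{-1}\log|t_0|+o(1)\asymp\log\|t\| .
\]
Theorem 3(b) gives the approximation by a Picard solution.

In this limit $t_1^*\to0$ and $e^{i\pi\nu_1^\pm}=e^{i\pi\nu_1}(1+o(1))$. So (\ref{conn}) implies
\[
e^{\pi|\Im\nu_1|}\le C(1+|t_1|)\le C'|t_0| .
\]
Hence $\Lambda\asymp\log\|t\|$. The integral in Theorem 3 III) is a positive definite quadratic form in $(\Im\nu_1,\Im\nu_2)$. The number of poles in $Q$ is therefore $\asymp\Lambda^2\asymp(\log\|t\|)^2$. \qed

\begin{thebibliography}{99}
\bibitem{Br} Yu.~V. Brezhnev, A $\tau$-function solution to the sixth Painlev\'e transcendent, arXiv:1011.1641.
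\bibitem{Fu} R. Fuchs, \"Uber lineare homogene Differentialgleichungen zweiter Ordnung mit drei im Endlichen gelegenen wesentlich singul\"aren Stellen, Math. Ann. 63 (1907), 301--321.
\bibitem{GIL} O. Gamayun, N. Iorgov, O. Lisovyy, Conformal field theory of Painlev\'e VI, arXiv:1207.0787.
\bibitem{GL} P. Gavrylenko, O. Lisovyy, Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions, arXiv:1608.00958.
\bibitem{G1} D. Guzzetti, The elliptic representation of the general Painlev\'e 6 equation, arXiv:math/0108073.
\bibitem{G2} D. Guzzetti, Pole distribution of PVI transcendents close to a critical point, arXiv:1104.5066.
\bibitem{G3} D. Guzzetti, A review of the sixth Painlev\'e equation, Constr. Approx. 41 (2015), 495--527.
\bibitem{IIS} M. Inaba, K. Iwasaki, M.-H. Saito, Moduli of stable parabolic connections, Riemann--Hilbert correspondence and geometry of Painlev\'e equation of type VI, Part I, Publ. RIMS 42 (2006), 987--1089. See also their survey, arXiv:math/0501007.
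\bibitem{Iw} K. Iwasaki, Finite branch solutions to Painlev\'e VI around a fixed singular point, arXiv:0704.0679.
\bibitem{Ji} M. Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, Publ. RIMS 18 (1982), 1137--1161.
\bibitem{JL} N. Joshi, E. Liu, Asymptotic behaviours given by elliptic functions in $P_I$--$P_V$, arXiv:1712.00191.
\bibitem{Ma} Yu.~I. Manin, Sixth Painlev\'e equation, universal elliptic curve, and mirror of $\mathbb P^2$, Amer. Math. Soc. Transl. (2) 186 (1998), 131--151.
\bibitem{Mz} M. Mazzocco, Picard and Chazy solutions to the Painlev\'e VI equation, arXiv:math/9901054.
\bibitem{Sh} S. Shimomura, The sixth Painlev\'e transcendents and the associated Schlesinger equation, Publ. RIMS 51 (2015), 417--463.
\bibitem{Za} Al.~B. Zamolodchikov, Conformal symmetry in two-dimensional space: recursion representation of conformal block, Theoret. Math. Phys. 73 (1987), 1088--1093.
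\end{thebibliography}

\end{document}
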